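\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\TD}{\mathsf{TD}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\GoF}{\mathsf{GoF}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\title{Minimax optimal quantum state testing with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

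\begin{abstract}
Deciding whether two $d$-dimensional quantum states are equal or $\epsilon$-far in trace distance takes $\Theta(d/\epsilon^2)$ copies at constant error probability. Majority voting reaches error $\delta$ at the cost of a factor $\log(1/\delta)$. We show that this is wasteful and that the copy complexity is
\[
\Theta\left(\frac{d\sqrt{\log(1/\delta)}+\log(1/\delta)}{\epsilon^2}\right).
\]
The same rate holds for mixedness testing, state certification and independence testing. If one of the two states has rank $r$, then $r$ replaces $d$. The test is a quantum version of the classifier-accuracy tests analyzed by Gerber, Han and Polyanskiy, in which the classifier uses its training copies without measuring them.

For single-copy measurements we find the rate $(d^{3/2}\sqrt{\log(1/\delta)}+d\log(1/\delta))/\epsilon^2$, with or without adaptivity. If only the type-I error has to be small, a two-round classifier-accuracy test is optimal, and it beats every non-adaptive test by a factor that can be of order $d$.
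\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A basic task in quantum information is to check that a device prepares the state it should, or that two devices prepare the same state. The experimenter receives $n$ copies each of two density matrices $\rho,\sigma$ on $\C^d$, measures them, and has to decide between
\begin{equation}\label{eq:TS}\tag{$\mathsf{TS}$}
H_0:\rho=\sigma\qquad\text{versus}\qquad H_1:\TD(\rho,\sigma)\triangleq\tfrac12\|\rho-\sigma\|_1\ge\epsilon .
\end{equation}
O'Donnell and Wright \cite{OW15} and B\u adescu, O'Donnell and Wright \cite{BOW19} proved that $n\asymp d/\epsilon^2$ copies are necessary and sufficient for constant error probability. Applications that certify many states, or that report a small $p$-value, need a much smaller error probability $\delta$. The usual remedy is to repeat the test $\log(1/\delta)$ times and take a vote.

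For probability distributions this remedy is known to be suboptimal. Diakonikolas et al.\ \cite[Question 1.1]{DGKPP21} asked for the sample complexity of testing as a function of all parameters, including $\delta$. The answers for identity, closeness and independence are in \cite{DGPP18,DGKPP21}. To our knowledge the quantum question has remained open, even for $\sigma=I/d$.

We answer it using an idea of Gerber, Han and Polyanskiy \cite{GHP23}. They train a classifier to tell the two samples apart and reject when its accuracy on held-out data beats chance. There are too few observations to learn either distribution, so the classifier has only a slight advantage. However, its accuracy has sub-Gaussian fluctuations of order $n^{-1/2}$, and a slight advantage is enough for the optimal dependence on $\delta$. Two difficulties arise for quantum states. There are no empirical frequencies to compare, since the states have no preferred basis. Moreover, the bounded differences inequality is false for observables.

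\subsection{Informal description of the results}

Throughout we write $L=\log(1/\delta)$ and $\Delta=(\rho-\sigma)/2$, so that $\|\Delta\|_1=\TD(\rho,\sigma)$. A \emph{labeled copy} is made by tossing a fair coin, taking a copy of $\rho$ or $\sigma$ accordingly, and recording the coin. Its state on $\C^2\otimes\C^d$ is
\begin{equation}\label{eq:omega}
\omega=\tfrac12|0\rangle\langle0|\otimes\rho+\tfrac12|1\rangle\langle1|\otimes\sigma,
\end{equation}
and its label is the observable $s=|0\rangle\langle0|-|1\rangle\langle1|$.

A \emph{classifier} is a self-adjoint operator $B$ with operator norm $\|B\|\le1$. It predicts the label $\pm1$ through the measurement $(I\pm B)/2$. If $B$ acts on the test copy alone, its accuracy is $(1+\sep(B))/2$, where $\sep(B)\triangleq\tr(\Delta B)$. We also allow $B$ to act jointly on the test copy and on labeled training copies. Given $N$ labeled copies, let $B^{(j)}$ classify copy $j$ using the other $N-1$ for training. The \emph{leave-one-out accuracy} is the observable
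\begin{equation}\label{eq:T}
T\triangleq\frac1N\sum_{j=1}^N s_jB^{(j)} .
\end{equation}
Its summands need not commute, so we treat it as a single observable.

\begin{theorem}[informal]
A test built from \eqref{eq:T} solves \eqref{eq:TS} with error $\delta$ using $O((d\sqrt L+L)/\epsilon^2)$ copies, and this is optimal. Classifier-accuracy tests also attain the optimal rates for single-copy measurements.
\end{theorem}

\subsection{Proof sketch}

Call an observable $T$ on $N$ registers \emph{stable} if for every $j$ there is an observable $T_j$, acting as the identity on register $j$, with $\|T-T_j\|\le1/N$. A stable function of independent random variables is sub-Gaussian with variance proxy $O(1/N)$. A stable observable need not be. For example, let $W$ be the Hamming weight on $N$ qubits and let
\[
T=\frac1{2N}\left(W+|0^N\rangle\langle1^N|+|1^N\rangle\langle0^N|\right).
\]
This observable is stable and has mean zero in the product state $|0^N\rangle$. Yet its outcome exceeds $1/2$ with probability of order $N^{-2}$.

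For this reason we do not measure $T$ itself. Take $2N$ registers, and for $S\subseteq[2N]$ of size $N$ let $T_S$ be $T$ acting on the registers in $S$, in increasing order. Average the rejection projectors of all these subsamples:
\begin{equation}\label{eq:bag}
\bar E\triangleq\binom{2N}{N}^{-1}\sum_{|S|=N}\one\left\{T_S>3\sqrt{L/N}\right\}.
\end{equation}
The \emph{bagged test} measures the observable $\bar E$ and rejects if the outcome exceeds $\delta/16$.

\begin{lemma}\label{lem:bag}
Let $\mathcal H$ be finite dimensional, let $T$ be a stable observable on $\mathcal H^{\otimes N}$, and let $\delta\le1/10$. For any state $\omega$ on $\mathcal H$, put $\mu=\tr(T\omega^{\otimes N})$ and run the bagged test on $\omega^{\otimes2N}$.
\begin{enumerate}
\item If $\mu=0$ and $T$ commutes with $\omega^{\otimes N}$, the test rejects with probability at most $\delta$.
\item If $\mu\ge50\sqrt{L/N}$, the test accepts with probability at most $\delta$.
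\end{enumerate}
\end{lemma}

The second part assumes no commutation. This matters because our statistic commutes with the state under $H_0$, but in general not under $H_1$.

It remains to design a classifier for which \eqref{eq:T} is stable and has a large mean under $H_1$. We build one from partial swaps between the test copy and the training copies. If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\Delta$, it achieves
\begin{equation}\label{eq:huber}
\mu\gtrsim\sum_{a=1}^d\min\left\{\sqrt N\lambda_a^2,\,|\lambda_a|\right\}\gtrsim\min\left\{\frac{\sqrt N\epsilon^2}{d},\,\epsilon\right\}.
\end{equation}
Comparing this with $\sqrt{L/N}$ gives the rate. Stability is not automatic, since every copy enters all $N$ terms of \eqref{eq:T}. We obtain it by training with a uniformly random amount of label noise. With this choice, all the terms that involve a given copy add up to $1/N$ times a single contraction.

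\subsection{Prior work and contribution}

For collective measurements and constant error, the rate $d/\epsilon^2$ is due to \cite{OW15,BOW19}, and independence testing was studied in \cite{Yu21}. For single-copy measurements the rate is $d^{3/2}/\epsilon^2$, and adaptivity does not improve it \cite{BCL20,CLO22,CHLL22}. Recent work treats instance optimality \cite{OWa25}, limited entanglement \cite{WC26} and testing in fidelity \cite{SST26}, where adaptivity can help. Each of these three papers reaches error $\delta$ by repetition. Alternatively, one can learn both states from $O((d^2+L)/\epsilon^2)$ copies \cite{PSTW25}. The best earlier bound for \eqref{eq:TS} that we know of is therefore $\min\{dL,\,d^2+L\}/\epsilon^2$.

Our bound is of smaller order whenever $1\ll L\ll d^2$. At $L=d$ it replaces $d^2/\epsilon^2$ by $d^{3/2}/\epsilon^2$. We prove matching lower bounds for all three standard classes of measurements. We also show that adaptivity helps for certification in trace distance once the significance level is small.

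The plan of the proof comes from \cite{GHP23}, and \eqref{eq:huber} is the counterpart of their bound on the expected separation. Bounded differences were used for high probability testing in \cite{DGPP18,DGKPP21}. Classifiers programmed by unmeasured copies go back to \cite{BH05}, and the use of partial swaps to \cite{LMR14}. Symmetrized unbiased estimators appear in \cite{BOW19}. Chen, Gao and Wang \cite{CGW26} apply such estimators of trace polynomials to the state \eqref{eq:omega} in order to estimate trace distance.

Stability is a bound on the quantum Lipschitz constant of \cite{DMTL21}, and the first part of Lemma \ref{lem:bag} follows from their version of Marton's inequality. Variance bounds for stable observables are given in \cite{DMRS23,DFMO25}. The average \eqref{eq:bag} is named after bagging \cite{Bre96}. Its analysis is inspired by Lami's blurring technique \cite{Lam25} and uses almost-product vectors as in \cite{Ren07}. The main new ingredients are the second part of Lemma \ref{lem:bag} and Propositions \ref{prop:classifier} and \ref{prop:loo}.

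The collective lower bound uses the quantum Ingster--Suslina method of \cite{OWa25}. The adaptive lower bound tracks a posterior mean, as in \cite{ACLST22}. Truncated Gaussian priors and the Brascamp--Lieb inequality have been used for single-copy estimation lower bounds in \cite{CO26} and \cite{Liu26}, respectively.

\subsection{Structure}

Section \ref{sec:results} defines the problems and states the rates. Section \ref{sec:learning} constructs the classifiers and derives the upper bounds. Appendix \ref{app:aux} lists the results we quote, Appendices \ref{app:intro} and \ref{app:learning} contain the deferred proofs, and Appendix \ref{app:lower} proves the lower bounds.

\section{Results}\label{sec:results}

\subsection{Technical preliminaries}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\KL$ for classical or quantum relative entropy. The letters $c,C$ denote positive universal constants, as do the constants hidden in $\lesssim$, $\asymp$ and $O(\cdot)$.

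\subsubsection{Goodness-of-fit, two-sample and independence testing}

A test has \emph{errors $(\alpha,\beta)$} if it rejects with probability at most $\alpha$ on every instance of $H_0$, and accepts with probability at most $\beta$ on every instance of $H_1$. The \emph{copy complexity} is the least $n$, fixed in advance, for which such a test exists.

\begin{definition}
\textbf{Two-sample testing} ($\TS$) is the problem \eqref{eq:TS}, given $n$ copies of each of the unknown states $\rho$ and $\sigma$.
\end{definition}

\begin{definition}
\textbf{Goodness-of-fit testing} ($\GoF$), or state certification, is the same problem when $\sigma$ is known. We take the worst case over $\sigma$. The case $\sigma=I/d$ is called \textbf{mixedness testing}.
\end{definition}

\begin{definition}
In \textbf{independence testing} ($\Ind$) we receive $n$ copies of a state $\rho$ on $\C^{d_1}\otimes\C^{d_2}$. Under $H_0$ it is a product state. Under $H_1$ it has trace distance at least $\epsilon$ from every product state.
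\end{definition}

\subsubsection{Classes of measurements}

\noindent\textbf{Collective.} The test may apply any measurement (POVM) to all copies jointly.

\noindent\textbf{Adaptive single-copy.} Each copy is measured separately and then discarded. The POVM may depend on a random seed and on all earlier outcomes.

\noindent\textbf{Non-adaptive single-copy.} As before, except that the POVMs depend only on the seed.

\subsection{Minimax copy complexity}

\begin{theorem}\label{thm:main}
There is a universal $\epsilon_0>0$ such that the following hold for all $d\ge2$, $0<\epsilon\le\epsilon_0$ and $0<\delta\le1/10$.
\begin{enumerate}
\item The copy complexities of mixedness testing, $\GoF$ and $\TS$ are all given by Table \ref{tab}.
\item Suppose it is promised that $\rho$ or $\sigma$ has rank at most $r$, where $2\le r\le d$. Then the collective copy complexity of $\TS$ with errors $(\delta,\delta)$ is $\Theta((r\sqrt L+L)/\epsilon^2)$.
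\item For $d_1,d_2\ge2$, the collective copy complexity of $\Ind$ with errors $(\delta,\delta)$ is $\Theta((d_1d_2\sqrt L+L)/\epsilon^2)$.
\end{enumerate}
The upper bounds hold for all $\epsilon\in(0,1]$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Copy complexity up to universal constants, with $L=\log(1/\delta)$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{l|c|c}
 & errors $(\delta,\delta)$ & errors $(\delta,1/10)$\\ \hline
Collective & $\dfrac{d\sqrt L+L}{\epsilon^2}$ & $\dfrac{d\sqrt L+L}{\epsilon^2}$\\ \hline
Adaptive single-copy & $\dfrac{d^{3/2}\sqrt L+dL}{\epsilon^2}$ & $\dfrac{d^{3/2}\sqrt L+L}{\epsilon^2}$\\ \hline
Non-adaptive single-copy & $\dfrac{d^{3/2}\sqrt L+dL}{\epsilon^2}$ & $\dfrac{d^{3/2}\sqrt L+dL}{\epsilon^2}$
\end{tabular}
\end{table}

The first row says that for $n\ge Cd/\epsilon^2$ the minimax error probability is
\[
\exp\left(-\Theta\left(\min\left\{n^2\epsilon^4/d^2,\ n\epsilon^2\right\}\right)\right).
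\]
In the second column, the non-adaptive rate exceeds the adaptive rate by a factor of order $d$ when $L\ge d^3$.

Copies of a known state can be prepared, so $\GoF$ reduces to $\TS$ within each class. With collective measurements $\Ind$ also reduces to $\TS$: two copies of $\rho$ yield one copy of the product of its marginals, which we use as $\sigma$. The upper bounds therefore follow from these results on $\TS$:
\begin{itemize}
\item collective measurements: Corollary \ref{cor:collective};
\item adaptive measurements with errors $(\delta,1/10)$: Section \ref{sec:adaptive};
\item the other three single-copy entries: Section \ref{sec:nonadaptive}.
\end{itemize}
All lower bounds are proved in Appendix \ref{app:lower}.

\section{Learning separating observables}\label{sec:learning}

\subsection{The collective case}

Suppose we hold $N\ge21$ labeled copies. Let $F_{jk}$ swap the $\C^d$ factors of copies $j$ and $k$, leaving the labels in place. The operator $h_{jk}\triangleq s_kF_{jk}$ is a self-adjoint unitary. Averaging over copy $k$ turns it into $\Delta$ acting on copy $j$:
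\begin{equation}\label{eq:swap}
\tr_k(\omega_k\,h_{jk})=\Delta_j .
\end{equation}
For $1\le\ell\le N-1$ define
\[
M^{(j)}_\ell\triangleq\E\left[h_{jk_1}h_{jk_2}\cdots h_{jk_\ell}\right],
\]
where $(k_1,\dots,k_\ell)$ is a uniformly random tuple of distinct elements of $[N]\setminus\{j\}$. Reversing the tuple shows that $M_\ell^{(j)}$ is self-adjoint. It does not act on the label of copy $j$. Applying \eqref{eq:swap} to each factor gives
\begin{equation}\label{eq:moments}
\tr\left(\omega^{\otimes N}s_jM_\ell^{(j)}\right)=\tr\Delta^{\ell+1}.
\end{equation}

\subsubsection{A natural classifier}

The first candidate is $B^{(j)}=M_1^{(j)}$. On classical data, its expected output is the normalized difference between the counts of the test symbol in the two training samples. Its leave-one-out accuracy is essentially the statistic of \cite{BOW19}, with mean $\|\Delta\|_2^2$. This falls short of \eqref{eq:huber} by a factor of up to $\sqrt N$. We cannot rescale, because $\|M_1^{(j)}\|=1$. The classifier of \cite{GHP23} takes the sign of the difference of counts, and we need a substitute for the sign whose mean can be computed.

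\subsubsection{A saturating classifier}

Let $m=\lfloor(N-1)/2\rfloor\ge10$, and let
\[
K_m(t)=\frac1m\sum_{a,b=1}^m\cos((a-b)t)=\frac{\sin^2(mt/2)}{m\sin^2(t/2)}
\]
be the Fej\'er kernel. Define
\begin{equation}\label{eq:g}
g(x)\triangleq\frac1{\pi e}\left(1+\frac{x^2}m\right)^m\int_0^{2\arctan(x/\sqrt m)}\left(K_m(t)-1\right)\dd t .
\end{equation}

\begin{proposition}\label{prop:classifier}
The function $g$ is an odd real polynomial, $g(x)=\sum_{\ell=1}^{2m}g_\ell x^\ell$. It satisfies $g(x)\ge\frac1{30}\min\{\sqrt m\,x,1\}$ for $0\le x\le1/2$. Moreover, for every $j$ and every $u\in[0,1]$,
\[
B_u^{(j)}\triangleq\sum_{\ell=1}^{2m}g_\ell\,u^\ell M_\ell^{(j)}\qquad\text{satisfies}\qquad\|B_u^{(j)}\|\le1 .
\]
\end{proposition}

Thus $B_1^{(j)}$ is a classifier in every dimension. Its average over the training copies is $g(\Delta)$, which resolves the sign of the eigenvalues of $\Delta$ down to the scale $N^{-1/2}$. The operator $B_u^{(j)}$ is the same classifier after each training label has been flipped with probability $(1-u)/2$.

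\subsubsection{Stability from label noise}

Our final classifier draws the noise level uniformly at random:
\begin{equation}\label{eq:B}
B^{(j)}\triangleq\int_0^1B_u^{(j)}\,\dd u=\sum_{\ell=1}^{2m}\frac{g_\ell}{\ell+1}M_\ell^{(j)} .
\end{equation}
A term of degree $\ell$ in \eqref{eq:T} involves $\ell+1$ copies, and any of them can be regarded as the test copy. The weight $1/(\ell+1)$ cancels this multiplicity.

\begin{proposition}\label{prop:loo}
Let $T$ be the leave-one-out accuracy \eqref{eq:T} of the classifier \eqref{eq:B}. Then $T$ is stable. If $\rho=\sigma$, then $T$ commutes with $\omega^{\otimes N}$ and has mean zero. In general,
\[
\tr(T\omega^{\otimes N})\ge\frac1{120}\sum_{a=1}^d\min\left\{\sqrt N\lambda_a^2,\,|\lambda_a|\right\},
\]
where $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\Delta$.
\end{proposition}

\begin{corollary}\label{cor:collective}
Suppose that $\rho$ or $\sigma$ has rank at most $r$. The bagged test based on $T$ solves $\TS$ with errors $(\delta,\delta)$, provided $N\ge C(r\sqrt L+L)/\epsilon^2$. It uses at most $2N$ copies of each state.
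\end{corollary}

\begin{proof}
Say $\rho$ has rank at most $r$. Then $\Delta$ has at most $r$ positive eigenvalues, and under $H_1$ they sum to at least $\epsilon/2$. Either those above $N^{-1/2}$ or the remaining ones sum to at least $\epsilon/4$. By Proposition \ref{prop:loo} and Cauchy--Schwarz,
\[
\tr(T\omega^{\otimes N})\ge\frac1{120}\min\left\{\frac\epsilon4,\frac{\sqrt N\epsilon^2}{16r}\right\}\ge50\sqrt{\frac LN}
\]
for large enough $C$. Lemma \ref{lem:bag} now bounds both errors. If $\sigma$ has rank at most $r$, use the negative eigenvalues.
\end{proof}

The test does not need to know $\epsilon$ or $r$. We make no claim about its circuit size, and leave open whether the same rate can be attained with $\mathrm{poly}(N,\log d)$ gates.

\subsection{The single-copy case}

\subsubsection{Two rounds of measurements}\label{sec:adaptive}

Here the sample splitting scheme of \cite{GHP23} applies directly. Measure $n\ge d$ copies of each state with the uniform POVM, form the unbiased estimates $\hat\rho,\hat\sigma$ of Lemma \ref{lem:povm}, and put $\hat\Delta=(\hat\rho-\hat\sigma)/2$. Let $\kappa=C_0\sqrt{d/n}$, with $C_0$ as in that lemma. Split $\hat\Delta=\hat\Delta_0+\hat\Delta_1$ spectrally, where $\hat\Delta_1$ keeps the eigenvalues of modulus greater than $2\kappa$. Define
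\[
\hat B\triangleq\operatorname{sign}(\hat\Delta_1)+\frac{\hat\Delta_0}{16\kappa},
\]
with $\operatorname{sign}(0)=0$. The two terms have orthogonal supports, so $\|\hat B\|\le1$.

\begin{proposition}\label{prop:adaptive}
If $\TD(\rho,\sigma)\ge\epsilon$, then with probability at least $0.95$,
\[
\sep(\hat B)\ge c\min\left\{\epsilon^2\sqrt{n/d^3},\,\epsilon\right\}-\frac4{\sqrt n}.
\]
\end{proposition}

Now classify $n$ fresh copies of each state with $\hat B$. Reject if the average of label times prediction exceeds $\sqrt{L/n}$. Given $\hat B$, this average has mean $\sep(\hat B)$. By Hoeffding's inequality, it deviates by $t$ in a given direction with probability at most $e^{-nt^2}$.

Under $H_0$ we have $\sep(\hat B)=0$ whatever the outcome of training, so the type-I error is at most $\delta$. Under $H_1$, if $n\ge C(d^{3/2}\sqrt L+L)/\epsilon^2$, then $\sep(\hat B)\ge3\sqrt{L/n}$ with probability at least $0.95$. The type-II error is then at most $0.05+\delta^4<1/10$.

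\subsubsection{Non-adaptive measurements}\label{sec:nonadaptive}

Following \cite{BCL20,CLO22}, we reduce to a classical problem by measuring in random bases. Draw $J$ independent Haar-random bases. Measure each copy in one of them, chosen uniformly, and record the index of the basis together with the outcome. Given the bases, $\rho$ and $\sigma$ produce iid samples from two distributions $p,q$ on $k=Jd$ symbols.

\begin{proposition}\label{prop:bases}
Let $J=\lceil CL/d\rceil$. If $\TD(\rho,\sigma)\ge\epsilon$, then with probability at least $1-\delta/2$ the total variation distance between $p$ and $q$ is at least $\eta\triangleq\epsilon/(6\sqrt d)$.
\end{proposition}

Apply the classical test of Lemma \ref{lem:classical} with error $\delta/2$. Since $k\lesssim d+L$, we have $k\eta^4\lesssim L$, so the first term in that lemma is dominated by the second. The resulting test has errors $(\delta,\delta)$, and the number of copies it uses is of order
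\[
\frac{\sqrt{kL}+L}{\eta^2}\lesssim\frac{d^{3/2}\sqrt L+dL}{\epsilon^2}.
\]

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

This appendix collects the known results that we quote. The collective upper bound needs only the first.

\begin{lemma}[Hilbert's inequality, see \cite{MV74}]\label{lem:hilbert}
For vectors $v_1,\dots,v_m$ and $w_1,\dots,w_m$ in a Hilbert space,
\[
\Big|\sum_{a\ne b}\frac{\langle v_a,w_b\rangle}{a-b}\Big|\le\pi\Big(\sum_a\|v_a\|^2\Big)^{1/2}\Big(\sum_b\|w_b\|^2\Big)^{1/2}.
\]
\end{lemma}

The usual statement is for scalars. The vector form follows because tensoring a matrix with the identity preserves its norm.

\begin{lemma}[\cite{GKKT20,HKP20}]\label{lem:povm}
Measure $n\ge d$ copies of $\rho$ with the POVM $d\,vv^*\dd v$, where $\dd v$ is the uniform law on unit vectors, and let $\hat\rho=\frac{d+1}n\sum_jv_jv_j^*-I$. Then $\E\hat\rho=\rho$, and $\operatorname{Var}\tr(O\hat\rho)\le3\|O\|_2^2/n$ for Hermitian $O$. For a universal $C_0\ge1$, we have $\|\hat\rho-\rho\|\le C_0\sqrt{d/n}$ with probability at least $0.99$.
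\end{lemma}

\begin{lemma}[\cite{AE07,MM13}]\label{lem:haar}
(i) If $v$ is a uniform unit vector in $\C^d$ and $X$ is Hermitian and traceless, then $d\,\E|v^*Xv|\ge\|X\|_2/3$. (ii) Let $f$ be a function of $J$ independent Haar unitaries on $\C^d$ that is $b$-Lipschitz for the metric $(\sum_j\|U_j-U_j'\|_2^2)^{1/2}$. Then $\mathbb P(f\le\E f-t)\le\exp(-cdt^2/b^2)$ for $t>0$.
\end{lemma}

\begin{lemma}[\cite{DGKPP21,GHP23}]\label{lem:classical}
One can test whether two distributions on $k$ symbols are equal or $\eta$-far in total variation, with errors $(\delta,\delta)$, from $O\big((k^2L/\eta^4)^{1/3}+(\sqrt{kL}+L)/\eta^2\big)$ samples. A classifier-accuracy test achieves this bound.
\end{lemma}

\begin{lemma}[\cite{BL76}]\label{lem:BL}
Suppose a random vector in a Euclidean space has density proportional to $f(x)\exp(-\|x\|^2/(2\nu^2))$, where $f$ is log-concave. Then its covariance is at most $\nu^2I$.
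\end{lemma}

\section{Omitted Proofs from Section \ref{sec:intro}}\label{app:intro}

Write $t=3\sqrt{L/N}$, $E=\one\{T>t\}$ and $E_S=\one\{T_S>t\}$.

\subsection{Proof of Lemma \ref{lem:bag}, first part}

We include the transport argument of \cite{DMTL21} for completeness. Let $p=\tr(E\omega^{\otimes N})$, which we may assume is positive. Since $E$ commutes with $\omega^{\otimes N}$, the operator $\xi=E\omega^{\otimes N}/p$ is a state. It satisfies $\tr(T\xi)\ge t$ and $\KL(\xi\|\omega^{\otimes N})=\log(1/p)$.

Let $\xi_j$ be the marginal of $\xi$ on the first $j$ registers, and put
\[
X_j=(\xi_j-\xi_{j-1}\otimes\omega)\otimes\omega^{\otimes(N-j)}.
\]
Then $\sum_jX_j=\xi-\omega^{\otimes N}$. The partial trace of $X_j$ over register $j$ vanishes, so $\tr(T_jX_j)=0$. By stability and the quantum Pinsker inequality,
\[
t\le\sum_j\tr\big((T-T_j)X_j\big)\le\frac1N\sum_j\sqrt{2\,\KL(\xi_j\|\xi_{j-1}\otimes\omega)}\le\sqrt{\frac{2\log(1/p)}N}.
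\]
The last step uses Cauchy--Schwarz and the telescoping identity
\[
\KL(\xi_j\|\xi_{j-1}\otimes\omega)=\KL(\xi_j\|\omega^{\otimes j})-\KL(\xi_{j-1}\|\omega^{\otimes(j-1)}).
\]
Hence $p\le\delta^{9/2}$. The observable $\bar E$ is nonnegative and has mean $p$. By Markov's inequality, the test rejects with probability at most $16\delta^{7/2}\le\delta$. \qed

\subsection{Proof of Lemma \ref{lem:bag}, second part}

Purify each register and extend all operators by the identity. This preserves stability and all probabilities, so we may assume $\omega=|\psi\rangle\langle\psi|$. Let $q_j$ be the projector $I-|\psi\rangle\langle\psi|$ on register $j$. We say that a vector has \emph{at most $l$ excitations} if it lies in the range of $\Pi=\one\{\sum_jq_j\le l\}$. The first step shows that $T$ is close to its mean on all such vectors.

\begin{lemma}\label{lem:excite}
If $l\ge1$ and $w\in\mathcal H^{\otimes N}$ has at most $l$ excitations, then $\|(T-\mu)w\|\le10\sqrt{l/N}\,\|w\|$.
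\end{lemma}

\begin{proof}
Let $\mathcal E_j(X)=\langle\psi|_jX|\psi\rangle_j\otimes I_j$. These maps commute and contract the operator norm. Define
\[
D_j=\mathcal E_{j+1}\cdots\mathcal E_N\big(T-\mathcal E_j(T)\big),\qquad Y_k=\sum_{j\le k}D_j .
\]
Then $Y_N=T-\mu$, and $D_j$ acts only on registers $1,\dots,j$. Since $\mathcal E_j(T_j)=T_j$, we have $\|D_j\|\le2/N$. Since $\mathcal E_j(D_j)=0$, we have $(I-q_j)D_j(I-q_j)=0$, that is,
\[
D_j=q_jD_j+(I-q_j)D_jq_j .
\]
Let $\Gamma=\max_k\|Y_k\Pi\|$, and let $w$ be a unit vector in the range of $\Pi$. The projector $q_j$ commutes with both $Y_{j-1}$ and $\Pi$. Therefore
\[
|\langle Y_{j-1}w,D_jw\rangle|\le\|Y_{j-1}q_jw\|\,\|D_jw\|+\|Y_{j-1}w\|\,\|D_jq_jw\|\le\frac{4\Gamma}N\|q_jw\| .
\]
Also $\sum_j\|q_jw\|^2\le l$, so $\sum_j\|q_jw\|\le\sqrt{Nl}$. For every $k$ we obtain
\[
\|Y_kw\|^2=\sum_{j\le k}\|D_jw\|^2+2\operatorname{Re}\sum_{j\le k}\langle Y_{j-1}w,D_jw\rangle\le\frac4N+8\Gamma\sqrt{\frac lN}.
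\]
Maximizing over $k$ and $w$ bounds $\Gamma^2$ by the right side. Hence $\Gamma\le8\sqrt{l/N}+2/\sqrt N\le10\sqrt{l/N}$.
\end{proof}

Take $l=\lceil\log_2(16/\delta)\rceil$. Since $L>2.3$, we have $l\le4L$. By assumption $\mu-t\ge47\sqrt{L/N}$, so for $w$ as in Lemma \ref{lem:excite},
\begin{equation}\label{eq:half}
\|(I-E)w\|\le\frac{\|(T-\mu)w\|}{\mu-t}\le\frac12\|w\|,\qquad\text{and hence}\qquad\|Ew\|\ge\frac12\|w\| .
\end{equation}

We now pass to $2N$ registers, and let $\Pi$ count excitations on all of them. Put $\Omega=\psi^{\otimes2N}$ and $P_S=\prod_{j\notin S}(I-q_j)$. The projector $P_S$ commutes with $\Pi$. It also commutes with $E_S$, which acts on the other registers.

Let $v$ be any vector. Then $\Pi P_Sv$ is the tensor product of $\psi^{\otimes N}$ outside $S$ and a vector on $S$ with at most $l$ excitations. Its norm is at least $|\langle\Omega,v\rangle|$, because $\Pi P_S\Omega=\Omega$. By \eqref{eq:half},
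\[
\|E_Sv\|\ge\|E_SP_Sv\|\ge\|E_S\Pi P_Sv\|-\|(I-\Pi)P_Sv\|\ge\frac12|\langle\Omega,v\rangle|-\|P_S(I-\Pi)v\| .
\]
Consequently,
\begin{equation}\label{eq:oneS}
|\langle\Omega,v\rangle|^2\le8\langle v,E_Sv\rangle+8\|P_S(I-\Pi)v\|^2 .
\end{equation}
Consider the joint eigenspace of the $q_j$ on which exactly the registers in a set $G$ are excited. There $P_S$ acts as the scalar $\one\{G\subseteq S\}$. Its average over $S$ is
\[
\frac{N(N-1)\cdots(N-|G|+1)}{2N(2N-1)\cdots(2N-|G|+1)}\le2^{-|G|}.
\]
The vector $(I-\Pi)v$ has components only where $|G|>l$. Averaging \eqref{eq:oneS} over $S$ therefore gives
\[
|\langle\Omega,v\rangle|^2\le8\langle v,\bar Ev\rangle+8\cdot2^{-l}\|v\|^2 .
\]
Finally, choose $v=\one\{\bar E\le\delta/16\}\,\Omega$. The acceptance probability is $\beta=\|v\|^2=\langle\Omega,v\rangle$, and $\langle v,\bar Ev\rangle\le\beta\delta/16$. Thus $\beta^2\le8(\delta/16+2^{-l})\beta\le\delta\beta$, and so $\beta\le\delta$. \qed

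\section{Omitted Proofs from Section \ref{sec:learning}}\label{app:learning}

\subsection{Proof of Proposition \ref{prop:classifier}}

Let $y_1,\dots,y_{2m}$ be noncommuting variables. Put $\chi_{ak}=1$ if $k\le a$ and $\chi_{ak}=-1$ otherwise. For $a,b\in[m]$ define the ordered products
\[
V_a=\prod_{k=1}^m\Big(1+\frac{\ii\chi_{ak}\,y_k}{\sqrt m}\Big),\qquad W_b=\prod_{k=1}^m\Big(1-\frac{\ii\chi_{bk}\,y_{m+k}}{\sqrt m}\Big),
\]
and the polynomial
\[
A(y_1,\dots,y_{2m})=\frac1{\pi em}\sum_{a\ne b}\frac{V_aW_b}{\ii(a-b)} .
\]
No variable occurs twice in any monomial of $A$.

\emph{Scalar values.} Set every $y_k$ equal to a real number $x$. Let $z=1+\ii x/\sqrt m$ and $\theta=2\arg z=2\arctan(x/\sqrt m)$. Then
\[
V_aW_b=z^{m+a-b}\,\bar z^{\,m-a+b}=|z|^{2m}e^{\ii(a-b)\theta}.
\]
Pairing $(a,b)$ with $(b,a)$ gives
\[
A(x,\dots,x)=\frac{|z|^{2m}}{\pi e}\cdot\frac1m\sum_{a\ne b}\frac{\sin((a-b)\theta)}{a-b}=g(x).
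\]
So $g$ is a polynomial of degree at most $2m$, and $g_\ell$ is the sum of the coefficients of the degree $\ell$ monomials of $A$. By \eqref{eq:g}, it is real and odd.

\emph{The lower bound.} For $0\le x\le1/2$ we have $x/\sqrt m\le\theta\le1/\sqrt m$. The kernel $K_m$ is nonnegative, and $K_m(t)\ge4m/\pi^2\ge0.4m$ on $[0,\pi/m]$. Recall that $m\ge10$. If $\theta\le\pi/m$, the integral in \eqref{eq:g} is at least $(0.4m-1)\theta\ge0.3\sqrt m\,x$. Otherwise it is at least $0.4\pi-1/\sqrt m\ge0.9$. The bound follows since $0.3/(\pi e)>1/30$.

\emph{The norm bound.} Substitute arbitrary self-adjoint unitaries for the $y_k$. Each factor $1\pm\ii y_k/\sqrt m$ then has norm $(1+1/m)^{1/2}$, so $\|V_a\|$ and $\|W_b\|$ are at most $\sqrt e$. For unit vectors $v,w$, Lemma \ref{lem:hilbert} gives
\[
|\langle v,Aw\rangle|=\frac1{\pi em}\Big|\sum_{a\ne b}\frac{\langle V_a^*v,W_bw\rangle}{a-b}\Big|\le\frac{\pi\sqrt{em}\sqrt{em}}{\pi em}=1 .
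\]
Now take $y_a=\zeta_ah_{jk_a}$. Here $(k_1,\dots,k_{2m})$ is a uniformly random tuple of distinct elements of $[N]\setminus\{j\}$, and the $\zeta_a$ are iid signs with mean $u$, independent of the tuple. A monomial in $\ell$ distinct variables has expectation $u^\ell M_\ell^{(j)}$. Therefore $B_u^{(j)}=\E A$ is an average of contractions. \qed

\subsection{Proof of Proposition \ref{prop:loo}}

\emph{Stability.} For a tuple $\mathbf k=(k_0,\dots,k_\ell)$ of distinct indices, put
\[
Q(\mathbf k)=s_{k_0}h_{k_0k_1}\cdots h_{k_0k_\ell}=s_{k_0}s_{k_1}\cdots s_{k_\ell}\,F_{k_0k_1}\cdots F_{k_0k_\ell}.
\]
The product of transpositions $(k_0\,k_1)\cdots(k_0\,k_\ell)$ is the cycle that sends $k_a$ to $k_{a-1}$, with indices modulo $\ell+1$. Hence $Q(\mathbf k)$ is unchanged when $\mathbf k$ is rotated cyclically.

Let $n_\ell=(N-1)(N-2)\cdots(N-\ell)$. By \eqref{eq:T} and \eqref{eq:B},
\[
T=\frac1N\sum_{\ell=1}^{2m}\frac{g_\ell}{(\ell+1)\,n_\ell}\sum_{\mathbf k=(k_0,\dots,k_\ell)}Q(\mathbf k).
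\]
Let $T_j$ be the part of this sum over tuples that do not contain $j$. It acts as the identity on copy $j$. By rotation invariance, the tuples that contain $j$ contribute $\ell+1$ times as much as those with $k_0=j$. Thus
\[
T-T_j=\frac1N\sum_{\ell=1}^{2m}\frac{g_\ell}{n_\ell}\sum_{\mathbf k:\,k_0=j}Q(\mathbf k)=\frac1N\,s_jB_1^{(j)} .
\]
The right side is self-adjoint, and its norm is at most $1/N$ by Proposition \ref{prop:classifier}.

\emph{The mean.} Let $\phi(x)=\int_0^xg$, which is an even polynomial. By \eqref{eq:moments},
\[
\tr(T\omega^{\otimes N})=\sum_{\ell=1}^{2m}\frac{g_\ell}{\ell+1}\tr\Delta^{\ell+1}=\sum_{a=1}^d\phi(\lambda_a).
\]
All $\lambda_a$ lie in $[-1/2,1/2]$. On this interval, integrating the lower bound on $g$ gives $\phi(x)\ge\frac1{60}\min\{\sqrt m\,x^2,|x|\}$. The claimed inequality follows since $m\ge N/4$.

\emph{The null.} If $\rho=\sigma$, then $\Delta=0$ and the mean vanishes. Moreover $\omega=(I/2)\otimes\rho$, so $\omega^{\otimes N}$ commutes with every $s_j$ and every $F_{jk}$. It therefore commutes with $T$. \qed

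\subsection{Proof of Proposition \ref{prop:adaptive}}

Split $\Delta=\Delta_0+\Delta_1$ spectrally, where $\Delta_1$ keeps the eigenvalues of modulus greater than $4\kappa$. This decomposition is deterministic. Let $G=\hat\Delta-\Delta$. By Lemma \ref{lem:povm} and Chebyshev's inequality, with probability at least $0.95$,
\[
\|G\|\le\kappa\qquad\text{and}\qquad|\tr(\Delta_0G)|\le\frac{10\|\Delta_0\|_2}{\sqrt n}\le\frac12\|\Delta_0\|_2^2+\frac{50}n .
\]
Work on this event and put $a=\|\hat\Delta_1\|_1$. Since $a\ge2\kappa\operatorname{rank}(\hat\Delta_1)$,
\[
\tr\big(\Delta\operatorname{sign}(\hat\Delta_1)\big)\ge a-\kappa\operatorname{rank}(\hat\Delta_1)\ge a/2 .
\]
By Weyl's inequality, the ordered eigenvalues of $\Delta$ and $\hat\Delta$ differ by at most $\kappa$. An eigenvalue $\lambda$ of $\Delta$ with $|\lambda|>4\kappa$ is thus matched with an eigenvalue of $\hat\Delta$ of modulus at least $3|\lambda|/4>2\kappa$. Hence $\|\Delta_1\|_1\le4a/3$. It follows that
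\[
\tr(\Delta\hat\Delta_0)=\tr(\Delta_0\hat\Delta)-\tr(\Delta_0\hat\Delta_1)+\tr(\Delta_1\hat\Delta_0)\ge\frac12\|\Delta_0\|_2^2-\frac{50}n-4\kappa a-\frac83\kappa a .
\]
Combining these bounds,
\[
\sep(\hat B)\ge\frac a{12}+\frac{\|\Delta_0\|_2^2}{32\kappa}-\frac{50}{16\kappa n}\ge\frac{\|\Delta_1\|_1}{16}+\frac{\|\Delta_0\|_1^2}{32\kappa d}-\frac4{\sqrt n}.
\]
At least one of $\|\Delta_0\|_1$ and $\|\Delta_1\|_1$ is $\epsilon/2$ or more, which proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:bases}}

Let the bases be the columns of $U_1,\dots,U_J$. The total variation distance between $p$ and $q$ is
\[
f=\frac1J\sum_{j=1}^J\sum_{a=1}^d\big|(U_j^*\Delta U_j)_{aa}\big| .
\]
By Lemma \ref{lem:haar}(i), $\E f\ge\|\Delta\|_2/3$. The $\ell^1$ norm of the diagonal of a matrix is at most its trace norm, and $\|U^*\Delta U-V^*\Delta V\|_1\le2\|\Delta\|_2\|U-V\|_2$ for unitaries $U,V$. So $f$ is Lipschitz with constant $2\|\Delta\|_2/\sqrt J$. Lemma \ref{lem:haar}(ii) gives $f\ge\|\Delta\|_2/6\ge\epsilon/(6\sqrt d)$, except with probability $e^{-cdJ/144}\le\delta/2$. \qed

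\section{Lower bounds}\label{app:lower}

All our lower bounds use the null state $I/d$ and a single prior on alternatives. Let $\mathcal V$ be a real space of traceless Hermitian matrices, with the Hilbert--Schmidt inner product and dimension $D\ge\max\{3,d^2/2\}$. Except for $\Ind$, we take all traceless Hermitian matrices.

Let $G$ be a standard Gaussian vector in $\mathcal V$. For a unit vector $v$, the variable $v^*Gv$ is centered Gaussian with variance at most one. A union bound over a $1/4$-net of the sphere gives a universal $R$ with $\mathbb P(\|G\|\le R\sqrt d)\ge0.99$. The Chernoff bound gives $\mathbb P(\|G\|_2^2<D/50)\le(e/50)^{D/2}\le0.02$.

Put $\nu=200R\epsilon d^{-3/2}$, and let $H$ have the law of $\nu G$ conditioned on $\|G\|\le R\sqrt d$. For $\epsilon\le1/(400R^2)$ we have
\begin{equation}\label{eq:Hnorm}
\|H\|\le\frac{200R^2\epsilon}d\le\frac1{2d},
\end{equation}
so $\rho_H=I/d+H$ is a state. Since $\|G\|_1\ge\|G\|_2^2/\|G\|$,
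\begin{equation}\label{eq:far}
\mathbb P\big(\TD(\rho_H,I/d)\ge\epsilon\big)\ge0.97 .
\end{equation}
In particular, a test with errors $(\delta,1/10)$ rejects the mixture $\bar\rho=\E\rho_H^{\otimes n}$ with probability at least $0.8$. Lower bounds for errors $(\delta,1/10)$ also apply to errors $(\delta,\delta)$.

The conditioning set is convex and symmetric, so $\E H=0$ and Lemma \ref{lem:BL} applies to $H$ and to all its exponential tilts. The second derivative of the log moment generating function is a tilted variance. Hence, for Hermitian $X$,
\begin{equation}\label{eq:subg}
\E\big(\tr(XH)\big)^2\le\nu^2\|X\|_2^2\qquad\text{and}\qquad\E e^{\tr(XH)}\le e^{\nu^2\|X\|_2^2/2}.
\end{equation}

\subsection{Lower bounds for collective measurements}

Let $0\preceq M\preceq I$ be the rejection operator of a test with errors $(\delta,1/10)$. Then $\tr M^2\le\tr M\le\delta d^n$. Let $H'$ be an independent copy of $H$, and note that $1+d\tr(HH')=d\tr(\rho_H\rho_{H'})\ge0$. By Cauchy--Schwarz,
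\[
\frac{0.64}\delta\le\frac{(\tr M\bar\rho)^2}\delta\le d^n\tr\bar\rho^2=\E\big(1+d\tr(HH')\big)^n\le\E e^{nd\tr(HH')}.
\]
By \eqref{eq:Hnorm}, both $\|H\|_2^2$ and $\|H'\|_2^2$ are at most $C\epsilon^2/d$. So the right side is at most $e^{Cn\epsilon^2}$. Conditioning on $H'$ and using \eqref{eq:subg}, it is also at most $e^{Cn^2\epsilon^4/d^2}$. As $\log(0.64/\delta)\ge L/2$, we conclude that
\[
n\gtrsim\frac{d\sqrt L+L}{\epsilon^2}.
\]
This also supplies the term $L/\epsilon^2$ for single-copy measurements. For the second part of Theorem \ref{thm:main}, carry out the construction inside an $r$-dimensional subspace.

For $\Ind$, let $d=d_1d_2$, and let $\mathcal V$ be spanned by the products $X\otimes Y$ of traceless Hermitian matrices. Its dimension is $(d_1^2-1)(d_2^2-1)\ge9d^2/16$. The state $I/d$ is a product, and both marginals of $\rho_H$ are maximally mixed. Suppose $\TD(\rho_H,\tau_1\otimes\tau_2)<\epsilon$. Taking marginals gives $\TD(\tau_a,I/d_a)<\epsilon$ for $a=1,2$, and therefore $\TD(\rho_H,I/d)<3\epsilon$. So the argument above, run with $3\epsilon$ in place of $\epsilon$, proves the lower bound for $\Ind$. We may take $\epsilon_0=1/(1200R^2)$.

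\subsection{Lower bounds for single-copy measurements}

Any POVM on $\C^d$ can be written as $\Lambda_x\,\gamma(\dd x)$, where $\gamma$ is the law of the outcome under $I/d$. Here $\Lambda_x\succeq0$, $\tr\Lambda_x=d$ and $\int\Lambda_x\,\gamma(\dd x)=I$. In particular $\|\Lambda_x\|_2\le d$. Under $\rho_H$, the outcome has density $1+\tr(\Lambda_xH)\ge1/2$ with respect to $\gamma$.

Let $P_H$ be the law of the seed and all outcomes under $\rho_H$, and let $\bar P=\E P_H$. We use the following consequence of data processing. If some event has probability at least $0.8$ under $P$ and at most $\delta$ under $Q$, then
\begin{equation}\label{eq:dp}
\KL(P\|Q)\ge0.8L-\log2\ge0.4L .
\end{equation}

\subsubsection{The term $d^{3/2}\sqrt L/\epsilon^2$}

Consider an adaptive test with errors $(\delta,1/10)$. Under $\bar P$, let $\bar H_t$ and $\Sigma_t$ be the posterior mean and covariance of $H$ after $t$ outcomes. The likelihood is a product of positive affine functions of $H$, so it is log-concave. Lemma \ref{lem:BL} gives $\Sigma_t\preceq\nu^2I$.

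Given the past, the next outcome has density $1+\tr(\Lambda_x\bar H_t)\ge1/2$. Regard $\Sigma_t$ as an operator on all Hermitian matrices that vanishes on $\mathcal V^\perp$. By Bayes' rule,
\[
\bar H_{t+1}-\bar H_t=\frac{\Sigma_t(\Lambda_x)}{1+\tr(\Lambda_x\bar H_t)},\qquad\text{so}\qquad\E\|\bar H_{t+1}-\bar H_t\|_2^2\le2\nu^4d^2 .
\]
Since $\bar H_t$ is a martingale started at zero, $\E\|\bar H_t\|_2^2\le2t\nu^4d^2$. Next, Cauchy--Schwarz gives $(\tr\Lambda_x\bar H_t)^2\le d\tr(\Lambda_x\bar H_t^2)$. By the chain rule and the inequality $\KL\le\chi^2$,
\[
\KL(\bar P\|P_0)\le\sum_{t=0}^{n-1}\E\int(\tr\Lambda_x\bar H_t)^2\,\gamma(\dd x)\le d\sum_{t=0}^{n-1}\E\|\bar H_t\|_2^2\le n^2\nu^4d^3\lesssim\frac{n^2\epsilon^4}{d^3}.
\]
Here $(\Lambda,\gamma)$ denotes the POVM used at step $t+1$. Applying \eqref{eq:dp} to the rejection event yields $n\gtrsim d^{3/2}\sqrt L/\epsilon^2$.

\subsubsection{The term $dL/\epsilon^2$}

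Fix a POVM. The $\KL$ divergence between its outcome laws under $I/d$ and $\rho_H$, in either order, is at most $\int(\tr\Lambda_xH)^2\,\gamma(\dd x)$. In one order this is $\KL\le\chi^2$. In the other it follows from $-\log(1+y)\le-y+y^2$ for $y\ge-1/2$, together with $\tr H=0$. By \eqref{eq:subg}, the average of this bound over $H$ is at most $\nu^2d^2\lesssim\epsilon^2/d$.

\emph{Adaptive tests with errors $(\delta,\delta)$.} In the chain rule for $\KL(P_0\|P_H)$, the POVMs are drawn according to $P_0$, which does not depend on $H$. Hence $\E\,\KL(P_0\|P_H)\lesssim n\epsilon^2/d$. For each $H$ in the event \eqref{eq:far}, applying \eqref{eq:dp} to the acceptance event gives $\KL(P_0\|P_H)\ge0.4L$. Thus $n\gtrsim dL/\epsilon^2$.

\emph{Non-adaptive tests with errors $(\delta,1/10)$.} Now the law of the POVMs does not depend on $H$ under $P_H$ either, so $\E\,\KL(P_H\|P_0)\lesssim n\epsilon^2/d$. For each $H$ in the event \eqref{eq:far}, applying \eqref{eq:dp} to the rejection event gives $\KL(P_H\|P_0)\ge0.4L$. Again $n\gtrsim dL/\epsilon^2$.

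This accounts for every entry of Table \ref{tab} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
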